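\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\tA}{\mathfrak t(A)}
\newcommand{\DY}{\widehat{\mathcal{DY}}(A)}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\vac}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\no}[1]{{:}\,#1\,{:}}

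\begin{document}

\title[Double Yangians and Niemeier lattices]{Double Yangians of indefinite type and Niemeier lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an indecomposable simply-laced GCM and let $\tA$ be the affinization of $\g(A)$, whose relations are the classical limits of those of the double Yangian $\DY$. We study the analogues of standard modules for $\tA$: the positive energy modules which are unitary on the vacuum space of the Heisenberg subalgebra. We prove that they exist at infinitely many levels if and only if $A$ is of finite or affine type. For an over-extended diagram $X_r^{++}$, we prove that every level $\ell\ge2$ satisfies $r(\ell+1)\le 24$. Using Niemeier lattices we show that this condition is also sufficient, with three possible exceptions in which $r\le 3$. In particular, the levels for $E_{10}$ are exactly $1$ and $2$. We then prove that the vacuum modules with $r(\ell+1)=24$ and $\ell\ge2$ cannot be quantized. As a result, in type $E_n$ with $n\ge10$, the universal vacuum $\DY$-module has a quotient with unitary classical limit only at level one.
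\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the higher levels of the theory developed by Kong and Li in \cite{KL1,KL2}. To a simply-laced generalized Cartan matrix (GCM) $A$ they attached a centrally extended double Yangian $\DY$ and, for each level $\ell$, an $\hbar$-adic weak quantum vertex algebra $\V_A(\ell)$. In \cite{KL2} they showed that $\V_A(1)$ has a quotient $V_L[[\hbar]]^{\eta}$ which deforms the vertex algebra of the root lattice $L$. Earlier vertex representations in Kac--Moody type, in \cite{Fr,MRY,J,GRW}, are also of level one.

In finite type, $V_L$ is the first member of the series of unitary affine vertex operator algebras $L_{\widehat\g}(\ell,0)$, $\ell=1,2,\dots$. It is natural to ask how this series continues in indefinite type. Tensor products do not answer the question, because $V_L\ot V_L$ has vectors $e_\lambda\ot e_{-\lambda}$ of weight zero and of arbitrarily negative degree. The question already arises for the Lie algebra $\tA$ obtained by setting $\hbar=0$ in the relations of $\DY$.

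In indefinite type the Heisenberg Fock space always has vectors of negative norm. We call a positive energy $\tA$-module \emph{unitary} if it has no other source of negative norms, that is, if its contravariant form is positive definite on the Heisenberg vacuum space (Definition \ref{def-unitary}). In finite type this gives the sums of standard modules. In every type it includes the lattice modules of level one.

Our first result is that in indefinite type the series terminates: the levels of unitary modules are bounded by an absolute constant (Theorem \ref{thm-bounded}). The main result determines the levels for the over-extended diagrams $X_r^{++}$, obtained from the affine diagram $X_r^{(1)}$, $r\ge2$, by joining a new node to the affine node. These include fourteen of the eighteen simply-laced hyperbolic diagrams. We prove that a unitary module of level $\ell\ge2$ can exist only if
\begin{equation}\label{eq-24}
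r(\ell+1)\le 24 .
\end{equation}
Conversely, we construct a unitary vacuum module whenever (\ref{eq-24}) holds, except for $(X_r,\ell)=(A_2,9)$, $(A_2,10)$, $(A_3,6)$, which we leave undecided (Theorem \ref{thm-main}). Thus the answer is complete for $r\ge4$, and also for prime $\ell$. For example, the levels of $E_6^{++}$ are $1,2,3$ and those of $E_{10}=E_8^{++}$ are $1,2$. A refinement of the inequality shows that $E_n$ with $n\ge 11$ has only level one.

Finally, we find an obstruction to quantization. If $\ell\ge2$ and equality holds in (\ref{eq-24}), then no unitary vacuum module is the classical limit of a quotient of $\V_A(\ell)$ (Theorem \ref{thm-quantum}). Hence for $E_n$ with $n\ge10$, the level treated in \cite{KL2} is the only one at which $\V_A(\ell)$ has a quotient with unitary classical limit. We do not decide whether the modules with $r(\ell+1)<24$ can be quantized.

We next describe the method and its sources. An affine subdiagram gives a toroidal subalgebra of $\tA$. Positivity forces most of its center to vanish. The $Z$-operators (in the sense of \cite{LW}) of its imaginary root currents then become $r(\ell-1)$ free bosons, and the current of the additional node is a twist field for them. Such a twist field needs conformal weight $r(\ell^2-1)/24\ell$, while only $1-1/\ell$ is available. This comparison, which is in the spirit of the coset construction \cite{GKO}, is (\ref{eq-24}). The cases of equality correspond to Niemeier lattices with root system $X_r^{\ell+1}$. The obstruction to quantization comes from Drinfeld's Yangian module $\g\oplus\C$.

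The ambient vertex algebras in our existence proof are of a known kind. They come from cyclic orbifold theory \cite{EMS}, and algebras of this kind were used in \cite{Ca,Mo} to construct Borcherds algebras. The primes $\ell$ with $(\ell+1)\mid 24$ appear in Niemann's study \cite{N} of hyperbolic root multiplicities. In string theory, the $E_{10}$ diagram is known to govern the level two current algebras of the nine-dimensional CHL string \cite{Mi,FFG}. To our knowledge, the bounds on the level, their sharpness, and the obstruction to quantization are new.

The plan is the following. Section 2 introduces unitary modules and an energy estimate. Section 3 studies the toroidal subalgebras and bounds the level. Section 4 contains the main theorem, and Section 5 treats the double Yangian.

We follow \cite{LL} for vertex algebras and write $Y(u,z)=\sum_n u_nz^{-n-1}$. Adjoints of operators are denoted by $\dagger$. For $\vartheta\in\R$ we set $\Delta_\vartheta(z,w)=\sum_{\nu\in\vartheta+\Z}w^\nu z^{-\nu-1}$.

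\section{Lie algebra $\tA$ and its unitary modules}

In this section we define unitary modules and prove an estimate which replaces the positivity of conformal weights.

\subsection{Unitary modules}
Let $A=(a_{ij})_{i,j\in I}$ be a simply-laced GCM, so that $a_{ij}\in\{0,-1\}$ for $i\ne j$. Let $\h$ be the Cartan subalgebra of $\g(A)$, identified with $\h^*$ by a non-degenerate symmetric form with $\la\al_i,\al_j\ra=a_{ij}$. Fix a real form $\h_\R$ which contains the simple roots $\al_i$ and on which the form is real.

\begin{de}
The Lie algebra $\tA$ is generated by a central element $\kappa$ and by $h(n)$, $e_i(n)$, $f_i(n)$ for $h\in\h$, $i\in I$, $n\in\Z$, with $h(n)$ linear in $h$. Writing $x(z)=\sum_nx(n)z^{-n-1}$, $x_i^+=e_i$ and $x_i^-=f_i$, the relations are
\begin{align*}
&\text{(T1)}\quad [h(m),h'(n)]=m\la h,h'\ra\delta_{m+n,0}\kappa,\\
&\text{(T2)}\quad [h(m),x_i^\pm(n)]=\pm\la h,\al_i\ra x_i^\pm(m+n),\\
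&\text{(T3)}\quad [e_i(m),f_j(n)]=\delta_{ij}\big(\al_i(m+n)+m\delta_{m+n,0}\kappa\big),\\
&\text{(T4)}\quad [x_i^\pm(z),x_j^\pm(w)]=0\quad\text{if }a_{ij}\ge0,\\
&\text{(T5)}\quad (z-w)[x_i^\pm(z),x_j^\pm(w)]=0=[x_i^\pm(z_1),[x_i^\pm(z_2),x_j^\pm(w)]]\quad\text{if }a_{ij}=-1.
\end{align*}
\end{de}

\begin{de}\label{def-unitary}
Let $\ell>0$. A \emph{unitary module of level $\ell$} is a nonzero $\tA$-module with $\kappa=\ell$, a Hermitian form $(\cdot,\cdot)$, and an orthogonal decomposition
$M=\bigoplus_{\mu\in\h_\R,\,n\in\R}M_{\mu,n}$ by weight and degree. Here $h(0)$ acts on $M_{\mu,n}$ as $\la h,\mu\ra$, and each generator $x(m)$ lowers the degree by $m$. We require:
\begin{enumerate}
\item[(U1)] there is a constant $C$ such that $n-\la\mu,\mu\ra/2\ell\ge C$ whenever $M_{\mu,n}\ne0$;
\item[(U2)] $e_i(n)^\dagger=f_i(-n)$, and $h(n)^\dagger=h(-n)$ for $h\in\h_\R$;
\item[(U3)] the form is positive definite on $\Omega=\{v\in M\mid h(n)v=0\text{ for }h\in\h,\ n>0\}$.
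\end{enumerate}
We call $M$ a \emph{unitary vacuum module} if it is generated by a vector $\vac\in M_{0,0}$ killed by all generators $x(n)$ with $n\ge0$, and it carries mutually adjoint operators $L(\pm1)$ with $L(\pm1)\vac=0$ and $[L(\pm1),x(n)]=-nx(n\pm1)$.
\end{de}

Condition (U1) is the usual positive energy condition. Indeed, for an integrable module the affine Weyl group of the node $i$ moves $\mu$ to $\mu+\ell\al_i$ and preserves $n-\la\mu,\mu\ra/2\ell$. So if the weights lie in one coset of $L$, then (U1) only says that the degrees in each weight space are bounded below.

\begin{ex}\label{ex-basic}
For every $A$, the lattice vertex algebra $V_{(\h,L)}$ of \cite{KL2} is a unitary vacuum module of level one; its space $\Omega$ is the twisted group algebra of $L$. In finite type, $L_{\widehat\g}(\ell,0)$ is a unitary vacuum module for every positive integer $\ell$. In affine type, with null root $\delta$ and underlying simple Lie algebra $\g$, so is $L_{\widehat\g}(\ell,0)\ot\bigoplus_{j\in\Z}\pi_{j\delta}$. Here $\pi_{j\delta}$ is the level $\ell$ Fock module of weight $j\delta$ for the hyperbolic plane in $\h$, and the current $x^j$ of Section 3 acts through $x\ot e^{j\delta}$.
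\end{ex}

Let $M$ be a unitary module and let $d$ be its degree operator. Let $L_\h(m)$ be the Virasoro operators of the Heisenberg algebra $\widehat\h$, and set $\bar d=d-L_\h(0)$.

\begin{lem}\label{lem-basic}
{\rm(1)} $M$ is restricted, $\ell$ and all $\la\mu,\al_i\ra$ are integers, and $e_i(z)^{\ell+1}=0$.

{\rm(2)} $M=S(\widehat\h^-)\ot\Omega$ and $\bar d\ge C$. The form is positive definite on the subspace
$\cH_i=\C[\al_i(-1),\al_i(-2),\dots]\ot\Omega$, which is stable under $e_i(n)$ and $f_i(n)$.

{\rm(3)} If $v$ has weight $\mu$, then $f_i(n)e_i(-n)v=(n\ell-\la\mu,\al_i\ra)v$ for all large $n$.
\end{lem}

\begin{proof}
By (U1), $M$ is restricted and all $e_i(n),f_i(n)$ are locally nilpotent. So $M$ is a sum of standard modules for each affine $\mathfrak{sl}_2$ (see \cite{DLM}), which gives (1). The decomposition in (2) is \cite[Theorem 1.7.3]{FLM}. The space $\cH_i$ is the common kernel of the $h(n)$ with $n>0$ and $h\perp\al_i$, so it is stable. Part (3) follows from (T3).
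\end{proof}

The generating fields on $M$ are mutually local. They generate a vertex algebra $V_M$ which has $M$ as a faithful module \cite[Chapter 5]{LL}. Commutator formulas and normally ordered identities among the fields on $M$ therefore hold on $V_M$ as well. A unitary vacuum module is identified with its own vertex algebra, and $L(-1)$ is the translation operator.

\subsection{An energy estimate}

\begin{lem}\label{lem-energy}
Let $e=e_i$, $f=f_i$ and $\omega\in V_M$, and write $Y(\omega,z)=\sum_m\cL(m)z^{-m-2}$. Suppose that in $V_M$ both $e$ and $f$ are killed by $\cL(m)$ for $m\ge1$ and are eigenvectors of $\cL(0)$ with eigenvalue $b$. Then for homogeneous $v\in M$,
\[
\big(e(-n)v,\ \cL(0)e(-n)v\big)=b\,\ell\,n^2\,(v,v)+O(n)\qquad(n\to\infty).
\]
In particular, $b\le1$ provided that, for some homogeneous $0\ne v\in\Omega$, the operator $d-\cL(0)$ is bounded below as a form on the vectors $e(-n)v\in\cH_i$.
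\end{lem}

\begin{proof}
Set $e'=\cL(-1)e$ and $f'=\cL(-1)f$. The commutator formula gives
$[\cL(m),f_k]=f'_{m+k+1}+(m+1)bf_{m+k}$, so that $[\cL(0),f_{k-1}]-[\cL(-1),f_k]=bf_{k-1}$. Applying this to $e$ we get
\[
f_ke'=(2b-\cL(0))f_{k-1}e+\cL(-1)f_ke .
\]
Since $f_1e=\ell\vac$ and $f_ke=0$ for $k\ge2$, we have $f_2e'=2b\ell\vac$ and $f_ke'=0$ for $k\ge3$.

On $M$ we have $\cL(0)e(-n)v=e'_{1-n}v+e(-n)(b+\cL(0))v$. Apply $f(n)$ for large $n$ and pair with $v$. The second term contributes $O(n)$. For the first we have
\[
f(n)e'_{1-n}v=\binom n2\,2b\ell\, v+n(f_1e')_0v+(f_0e')_1v .
\]
This proves the formula. By Lemma \ref{lem-basic}(3), $(e(-n)v,d\,e(-n)v)=\ell n^2(v,v)+O(n)$, which gives the last assertion.
\end{proof}

\section{Toroidal subalgebras and twisted Heisenberg algebras}

In this section we construct free bosons on a unitary module $M$ from an affine subdiagram, and use them to bound the level.

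Fix a full subdiagram $I_0=\{0,1,\dots,r\}$ of type $X_r^{(1)}$; necessarily $r\ge2$. Let $\g$ be the simple Lie algebra of the nodes $1,\dots,r$, with Cartan subalgebra $\dot\h$ and highest root $\theta$, and set $\delta=\al_0+\theta$. Fix also a node $*\notin I_0$ joined to $I_0$, and put
\[
\al=\al_*,\qquad e=e_*,\qquad f=f_*,\qquad a=-\la\al,\delta\ra>0 .
\]
We write $M^{[m]}$ for the eigenspace of $\delta(0)$ with eigenvalue $m\in\Z$.

\subsection{Toroidal currents}
By \cite{MRY}, the generators with $i\in I_0$ define a homomorphism to $\tA$ from the universal central extension of $\g\ot\C[s^{\pm1},t^{\pm1}]$. Under it $e_0(n)$ and $f_0(n)$ correspond to $x_{-\theta}\ot st^n$ and $x_\theta\ot s^{-1}t^n$. Thus we have currents $x^j(z)=\sum_n(x\ot s^jt^n)z^{-n-1}$ for $x\in\g$, $j\in\Z$, with
\begin{equation}\label{eq-tor}
\begin{split}
[x^j(z),y^k(w)]={}&\big([x,y]^{j+k}(w)+j\la x,y\ra C_{j+k}(w)\big)\Delta_0(z,w)\\
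&+\la x,y\ra K_{j+k}(w)\,\partial_w\Delta_0(z,w).
\end{split}
\end{equation}
The series $K_j(z)=\sum_nK_j(n)z^{-n}$ and $C_j(z)=\sum_nC_j(n)z^{-n-1}$ are central in this subalgebra, and
\[
\partial_zK_j(z)=jC_j(z),\qquad K_0(z)=\kappa,\qquad C_0(z)=\delta(z).
\]
For $h\in\h$ and $u\in\dot\h$ we have
\begin{equation}\label{eq-h}
\begin{split}
[h(n),K_j(z)]&=j\la h,\delta\ra z^nK_j(z),\\
[h(n),u^j(z)]&=j\la h,\delta\ra z^nu^j(z)+n\la h,u\ra z^{n-1}K_j(z).
\end{split}
\end{equation}
For $h\in\dot\h$ this is (\ref{eq-tor}). For $h\perp\dot\h$ it holds because $\operatorname{ad}h(n)$ agrees on the generators with the derivation $\la h,\delta\ra t^ns\partial_s$.

Comparing (U2) on the generators with the anti-involution which inverts $s$ and $t$, we get $K_j(n)^\dagger=K_{-j}(-n)$, and $u^j(n)^\dagger=u^{-j}(-n)$ for real $u$. For $j>0$, the modes of $u^{-j}(z)$ are Lie polynomials in the $f_i(n)$ with $i\in I_0$, and those of $u^j(z)$ are Lie polynomials in the $e_i(n)$. Hence
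\begin{equation}\label{eq-commute}
[u^{-j}(z),e(w)]=0=[u^{j}(z),f(w)]\qquad\text{for }j>0 .
\end{equation}

\subsection{$Z$-operators}
Set
\[
\Gamma(z)=z^{\delta(0)/\ell}\,\Gamma_-(z)\exp\Big(-\sum_{n>0}\frac{\delta(n)}{n\ell}z^{-n}\Big),\qquad
\Gamma_-(z)=\exp\Big(\sum_{n>0}\frac{\delta(-n)}{n\ell}z^{n}\Big).
\]
This invertible field commutes with all toroidal currents. It satisfies $\partial_z\Gamma(z)=\ell^{-1}\delta(z)\Gamma(z)$, and $[h(n),\Gamma(z)]=\la h,\delta\ra z^n\Gamma(z)$ for $n\ne0$. Choose a real orthonormal basis $u_1,\dots,u_r$ of $\dot\h$ and define
\[
P_j(z)=K_j(z)\Gamma(z)^{-j}=\sum_\nu P_j(\nu)z^{-\nu},\qquad
Z_p^j(z)=u_p^j(z)\Gamma(z)^{-j}=\sum_\nu Z^j_p(\nu)z^{-\nu-1}.
\]
On $M^{[m]}$ the index $\nu$ runs over $jm/\ell+\Z$. A mode with index $\nu$ changes the weight by $j\delta$ and lowers $n-\la\mu,\mu\ra/2\ell$ by $\nu$. We have $P_j(\nu)^\dagger=P_{-j}(-\nu)$ and $Z_p^j(\nu)^\dagger=Z_p^{-j}(-\nu)$.

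\begin{prop}\label{prop-center}
Each $P_j(z)$ is a constant operator $P_j$. We have $P_0=\ell$, and $P_j=0$ unless $\ell$ divides $ja$.
\end{prop}

\begin{proof}
By (\ref{eq-h}), $P=P_j(\nu)$ commutes with $h(n)$ for $n\ne0$, so it acts on $\Omega$. It also commutes with $P^\dagger$. If $\nu>0$, it is locally nilpotent by (U1). For $v\in\Omega$, the equality $P^2v=0$ implies $\|P^\dagger Pv\|=\|P^2v\|=0$, and then $Pv=0$. So $P_j(\nu)=0$ for $\nu>0$, and by taking adjoints for $\nu<0$.

It follows that $K_j(z)$ kills $M^{[m]}$ unless $\ell\mid jm$. If $\ell\nmid ja$, then for each $m$ it kills $M^{[m]}$ or $M^{[m-a]}$. The vectors killed by $K_j(z)$ form a submodule \cite[Proposition 4.5.11]{LL}. By Lemma \ref{lem-basic}(3), the submodule generated by $M^{[m-a]}$ contains $M^{[m]}$. Hence $K_j(z)=0$.
\end{proof}

\begin{lem}\label{lem-Z}
We have
\begin{equation}\label{eq-Z}
[Z_p^j(\nu),Z_q^k(\nu')]=\nu\,\delta_{pq}\,\delta_{\nu+\nu',0}\,P_{j+k}.
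\end{equation}
Let $S$ be a finite set of integers such that $P_j=0$ for $j\in S$ and $P_{j-k}=0$ for distinct $j,k\in S$. Then the $Z_p^{\pm j}(\nu)$ with $j\in S$ commute with $h(n)$ for $n\ne0$, and on $\Omega$
\begin{equation}\label{eq-N}
N_S:=\frac1\ell\sum_{j\in S}\sum_{p=1}^r\sum_{\nu>0}Z_p^j(\nu)^\dagger Z_p^j(\nu)\ \le\ \bar d-C .
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{prop-center}, $K_j(z)=P_j\Gamma(z)^j$ and $C_j(z)=\ell^{-1}\delta(z)K_j(z)$. On $M^{[m]}$ we have $\Gamma(z)^{-j}\Delta_0(z,w)=\Gamma(w)^{-j}\Delta_{jm/\ell}(z,w)$. Using this identity and its $w$-derivative in (\ref{eq-tor}), we get
$[Z_p^j(z),Z_q^k(w)]=\delta_{pq}P_{j+k}\partial_w\Delta_{jm/\ell}(z,w)$, which is (\ref{eq-Z}). The commutation with $h(n)$ follows from (\ref{eq-h}).

By (\ref{eq-Z}), the operators $Z_p^j(\nu)$ with $j\in S$, $\nu>0$ and their adjoints form a Heisenberg algebra on each $M^{[m]}$. By (U1), $\Omega$ is generated under it by homogeneous vectors killed by the annihilation operators, and $N_S$ vanishes on these vectors. The symmetric operator $\bar d-N_S$ commutes with this Heisenberg algebra. So it is diagonalizable with eigenvalues at least $C$.
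\end{proof}

\subsection{Boundedness of the level}

\begin{thm}\label{thm-bounded}
There is an absolute constant $\ell_0$ such that, for every indecomposable simply-laced $A$ of indefinite type, each unitary $\tA$-module has level at most $\ell_0$. Consequently, an indecomposable simply-laced $A$ has unitary modules at infinitely many levels if and only if it is of finite or affine type.
\end{thm}

\begin{proof}
A minimal connected indefinite full subdiagram of $A$ is hyperbolic. By the classification (see \cite{CCC}), it is over-extended or is one of the graphs $K_4$, $K_4$ minus an edge, $K_{2,3}$, $K_{1,5}$. So we can choose $I_0$ and $*$ with $a\le3$.

There are at least $\ell/18-1$ integers $j$ with $1/6\le ja/\ell\le1/3$. If $M^{[m]}\ne0$ then $M^{[m\pm a]}\ne0$, and $jm/\ell$ and $j(m-a)/\ell$ are not both integers. Hence we can choose $m$, with $M^{[m+a]}\neq0$, such that $jm/\ell\notin\Z$ for a set $S$ of at least half of these $j$. It suffices to bound $|S|$. Note that Lemma \ref{lem-Z} applies to $S$ and to $-S$.

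Take a homogeneous $0\ne v\in\Omega\cap M^{[m+a]}$ and set $\xi_n=e(-n)v$. For $t=1-\epsilon$ with $\epsilon>0$ small, let $\xi=\sum_nt^n\xi_n$, a vector in the Hilbert space completion of $\cH_*$. Below, $c_1,c_2,\dots$ are positive absolute constants, and the estimates hold for all sufficiently small $\epsilon$. Since $\|\xi_n\|^2\sim n\ell\|v\|^2$, inequality (\ref{eq-N}) gives
\begin{equation}\label{eq-upper}
\frac1\ell\sum_{j\in S}\sum_{\nu>0}\|Z_1^{-j}(\nu)\xi\|^2\le\sum_n(n+O(1))\,t^{2n}\|\xi_n\|^2\le\frac2\epsilon\|\xi\|^2 .
\end{equation}

Fix $j\in S$ and write $Z=Z_1^{-j}$, $\vartheta=ja/\ell$. By (T2) and (\ref{eq-commute}),
\[
(1-w/z)^\vartheta Z(z)e(w)v=z^{jm/\ell}\,\Gamma_-(z)^j\,e(w)\,u_1^{-j}(z)v .
\]
The exponents of $z$ on the right are bounded below. So there is $\nu_0>0$ in $-jm/\ell+\Z$ such that, with $b_k=(-1)^k\binom\vartheta k$,
\[
\sum_{k\ge0}b_k\,Z(\nu_0+q-k)\,\xi_{n-k}=0\qquad\text{for all integers }q\ge0\text{ and }n .
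\]
By (\ref{eq-Z}) and (\ref{eq-N}), $\|Z(\nu)\xi_n\|$ grows at most polynomially in $|\nu|$ and $n$. We may therefore multiply by $t^{n+q}$ and sum, obtaining
\[
\sum_{k\in\Z}F_k\,Z(\nu_0+k)\,\xi=0,\qquad\text{where}\quad\sum_kF_kz^k=\frac{(1-t/z)^\vartheta}{1-tz}.
\]
No zero mode occurs, by the choice of $S$. Write this equation as $B_+\xi+B_-\xi=0$, according to the sign of $\nu_0+k$. By (\ref{eq-Z}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-CS}
\ell\sum_{k>\nu_0}(k-\nu_0)F_{-k}^2\,\|\xi\|^2\le\|B_-\xi\|^2=\|B_+\xi\|^2\le\Big(\sum_kF_k^2\Big)\sum_{\nu>0}\|Z(\nu)\xi\|^2 .
\end{equation}
Parseval's identity gives $\sum_kF_k^2=\frac1{2\pi}\int_0^{2\pi}|1-te^{i\phi}|^{2\vartheta-2}d\phi\le c_1\epsilon^{2\vartheta-1}$. On the other hand, $-b_q\ge c_2q^{-1-\vartheta}$ for $q\ge1$, so
\[
-F_{-k}=-\sum_{q\ge k}b_qt^{2q-k}\ge c_3k^{-\vartheta}\qquad\text{for }1\le k\le1/\epsilon .
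\]
Thus the sum on the left of (\ref{eq-CS}) is at least $c_4\epsilon^{2\vartheta-2}$. It follows that each $j\in S$ contributes at least $c_4\|\xi\|^2/(c_1\epsilon)$ to the left side of (\ref{eq-upper}). Therefore $|S|\le2c_1/c_4$. The last assertion follows from Example \ref{ex-basic}.
\end{proof}

\section{Over-extended diagrams and Niemeier lattices}

In this section we prove the main theorem. We keep the notation of Section 3 and assume that $\ell\ge2$ and that $0$ is the only node of $I_0$ joined to $*$. Thus $I_0\cup\{*\}$ is the diagram $X_r^{++}$ and $a=1$. On a unitary module $M$ we then have $K_j(z)=0$ unless $\ell\mid j$.

\subsection{The inequality}

\begin{lem}\label{lem-period}
For $x\in\g$ and $j\in\Z$ we have $x^{j\pm\ell}(z)=\ell^{-1}K_{\pm\ell}(z)x^j(z)$. Consequently, $Z_p^{j\pm\ell}(z)=\ell^{-1}P_{\pm\ell}Z_p^j(z)$.
\end{lem}

\begin{proof}
Consider on $V_M$ the operators $E_j=f_1^j(1)$, $F_j=e_1^j(-1)$ and $H_j=K_j(0)-\al_1^j(0)$ for $j\ge0$. Since $C_j(0)=0$ for $j\ne0$, they satisfy the relations of $\mathfrak{sl}_2\ot\C[s]$ by (\ref{eq-tor}). Garland's identity \cite{G} says that, modulo the left ideal generated by the $E_j$,
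\[
\frac{E_1^\ell F_0^{\ell+1}}{\ell!\,(\ell+1)!}\equiv(-1)^\ell\sum_{k=0}^\ell F_{\ell-k}\Lambda_k,\qquad\text{where}\quad\sum_{k\ge0}\Lambda_ky^k=\exp\Big(-\sum_{j\ge1}\frac{H_j}jy^j\Big).
\]
We have $E_j\vac=0$, $F_0^{\ell+1}\vac=0$, and $H_j\vac=K_j(0)\vac=0$ for $0<j<\ell$. Hence $F_\ell\vac=\ell^{-1}F_0K_\ell(0)\vac$, that is, $e_1^\ell(z)=\ell^{-1}K_\ell(z)e_1(z)$.

Commuting with $\al_1^j(0)$ and then with the zero modes of $\g$ gives the formula with the upper sign. The other formula follows by taking adjoints on $M$.
\end{proof}

Let $V_M^\delta$ be the subspace of $V_M$ killed by all $\delta(n)$ with $n>0$. It contains all $e_i,f_i$ and is stable under the toroidal currents. The operators $\Gamma$, $P_j$, $Z_p^j$ are defined on it. Proposition \ref{prop-center}, relation (\ref{eq-Z}) and Lemma \ref{lem-period} hold there too, since they follow from identities in $V_M$.

Let $\omega_\h$ be the conformal vector of $\widehat\h$. Define $\omega\in V_M$ by
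\[
\omega=\omega_\h+\frac1{2\ell}\sum_{j=1}^{\ell-1}\sum_{p=1}^r\Big(u_p^j(-1)u_p^{-j}(-1)-\frac j2\delta(-2)-\frac{j^2}{2\ell}\delta(-1)^2\Big)\vac,
\]
and write $Y(\omega,z)=\sum_n\cL(n)z^{-n-2}$. Set
\[
\rho=\frac r4\sum_{j=1}^{\ell-1}\frac j\ell\Big(1-\frac j\ell\Big)=\frac{r(\ell^2-1)}{24\ell}.
\]

\begin{lem}\label{lem-omega}
On vectors of $M$ or of $V_M^\delta$ with $\delta(0)=m$, we have
\begin{equation}\label{eq-L}
\cL(n)=L_\h(n)+\frac1{2\ell}\sum_{j=1}^{\ell-1}\sum_{p,\nu}\no{Z_p^j(\nu)Z_p^{-j}(n-\nu)}+\delta_{n,0}\,\frac r4\sum_{j=1}^{\ell-1}\vartheta_j(1-\vartheta_j).
\end{equation}
Here $\vartheta_j$ is the fractional part of $jm/\ell$, and normal ordering places positive modes on the right. In $V_M$, the vectors $e$ and $f$ are killed by $\cL(n)$ for $n\ge1$ and have $\cL(0)$-eigenvalue $\rho+1/\ell$.
\end{lem}

\begin{proof}
By (\ref{eq-Z}),
\[
u_p^j(z)u_p^{-j}(w)=\frac{\Gamma(z)^j}{\Gamma(w)^j}\Big(\no{Z_p^j(z)Z_p^{-j}(w)}+\ell\,\partial_w\frac{(w/z)^{\vartheta_j}}{z-w}\Big).
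\]
With $z=w+y$ we have the expansions
\begin{align*}
\partial_w\frac{(w/z)^{\vartheta_j}}{z-w}&=\frac1{y^2}+\frac{\vartheta_j(1-\vartheta_j)}{2w^2}+O(y),\\
\frac{\Gamma(z)^j}{\Gamma(w)^j}&=1+\frac j\ell\delta(w)y+\Big(\frac j{2\ell}\partial_w\delta(w)+\frac{j^2}{2\ell^2}\delta(w)^2\Big)y^2+O(y^3).
\end{align*}
Taking the coefficient of $y^0$ gives (\ref{eq-L}).

Let $0<j<\ell$. By (\ref{eq-commute}), $u_p^{-j}(z)e\in V_M[[z]]$, so $Z_p^{-j}(z)e\in z^{-j/\ell}V_M[[z]]$. Hence $Z_p^{-j}(\nu)e=0$ for $\nu>0$. By Lemma \ref{lem-period}, also $Z_p^{\ell-j}(\nu)e=0$ for $\nu>0$. The same argument applies to $f$. For $m=\pm1$ there are no zero modes in (\ref{eq-L}), and the constant is $\rho$. As $L_\h(0)$ acts on $e$ and $f$ by $1/\ell$, the lemma follows.
\end{proof}

\begin{thm}\label{thm-ineq}
Assume that $A$ has $X_r^{++}$ as a full subdiagram and that $\tA$ has a unitary module of level $\ell\ge2$. Then $r(\ell+1)\le24$. The inequality is strict if $A$ has a node outside $I_0$ which is joined to $*$ and to no node of $I_0$.
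\end{thm}

\begin{proof}
Let $S=\{1,\dots,\ell-1\}$. By Lemma \ref{lem-period}, $Z_p^j(\nu)Z_p^{-j}(-\nu)=Z_p^{j-\ell}(\nu)Z_p^{\ell-j}(-\nu)$. So on $M^{[1]}$ formula (\ref{eq-L}) reads $\cL(0)=L_\h(0)+N_S+\rho$. By (\ref{eq-N}), $d-\cL(0)\ge C-\rho$ on $\cH_*\cap M^{[1]}$. Since $a=1$, every $M^{[m]}$ is nonzero. Lemma \ref{lem-energy}, with $v\in\Omega\cap M^{[2]}$, now gives
\[
\frac{r(\ell^2-1)}{24\ell}\le1-\frac1\ell ,
\]
which is $r(\ell+1)\le24$.

Let $k$ be a node as in the second assertion. Let $\omega_k$ be the Sugawara vector of its affine $\mathfrak{sl}_2$ minus $\frac1{4\ell}\al_k(-1)^2\vac$. The vectors $e$ and $f$ lie in the top spaces of spin $\frac12$ modules for this algebra. So $\omega'=\omega+\omega_k$ satisfies the hypothesis of Lemma \ref{lem-energy} with
\[
b=\rho+\frac1\ell+\frac3{4(\ell+2)}-\frac1{4\ell}>\rho+\frac1\ell .
\]
On $M^{[1]}$, the symmetric operator $d-\omega'_1$ commutes with $\widehat\h$, with the $Z_p^{\pm j}(\nu)$ for $j\in S$, and with all $e_k(n),f_k(n)$. By (U1), $M^{[1]}$ is generated under these operators by homogeneous vectors killed by all their positive modes. On such vectors $(\omega_k)_1$ is diagonalizable with eigenvalues at most $\ell/4$. Hence $d-\omega'_1\ge C-\rho-\ell/4$ on $\cH_*\cap M^{[1]}$, and so $b\le1$.
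\end{proof}

\subsection{Some isometries of Niemeier lattices}
An isometry $g$ of a lattice has Frame shape $\prod_kk^{b_k}$ if its characteristic polynomial is $\prod_k(y^k-1)^{b_k}$. We then set $\rho(g)=\frac1{24}\sum_kb_k(k-1/k)$.

\begin{lem}\label{lem-Niemeier}
Let $r,\ell\ge2$ and $r(\ell+1)\le24$, and assume that $(X_r,\ell)$ is not $(A_2,9)$, $(A_2,10)$ or $(A_3,6)$. Then there are a Niemeier lattice $N$ and an isometry $g$ of order $\ell$ such that:
\begin{enumerate}
\item $g$ preserves a system of simple roots of $N$;
\item $N$ contains a root lattice $Q$ of type $X_r$ with $Q,gQ,\dots,g^{\ell-1}Q$ mutually orthogonal;
\item $\rho(g)=1-1/\ell$ and $\rho(g^2)\ge1-2/\ell$;
\item if $\ell$ is even, then $\la\lambda,g^{\ell/2}\lambda\ra\in2\Z$ for all $\lambda\in N$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the lattices and Frame shapes in the following table.
\[
\begin{array}{c|c|c||c|c|c}
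\ell&N&g&\ell&N&g\\ \hline
2&E_8^3&1^82^8&6&A_2^{12}&1^22^23^26^2\\
3&A_6^4,\ D_6^4,\ E_6^4&1^63^6&7&A_3^8&1^37^3\\
4&A_4^6,\ D_4^6&1^42^24^4&8&A_2^{12}&1^22^14^18^2\\
5&A_4^6,\ D_4^6&1^45^4&11&A_2^{12}&1^211^2
\end{array}
\]
Every allowed $X_r$ embeds in a component of one of the listed root systems. We find $g$ satisfying (1) and having a cycle of length $\ell$ on the components, which gives (2). The isometries satisfying (1) are the automorphisms of the glue code, described in \cite[Chapters 16, 18]{CS}; see also the tables in \cite{CDH}.

For prime $\ell$ there are $\ell+1$ components, and the group induced on them has order divisible by $\ell$. The diagram automorphism group of a component has order prime to $\ell$. So some element of order $\ell$ permutes $\ell$ components cyclically and fixes the last one pointwise.

Let $\ell=4$. For $D_4^6$, a $4$-cycle lifts to a semilinear automorphism of the hexacode. It has order $4$ and acts on each of the other two components as a diagram involution. For $A_4^6$, the glue code is spanned by the words $\big(1;(\frac{i-k}5)_{i\in\mathbb F_5}\big)$, $k\in\mathbb F_5$, formed with Legendre symbols. We take $i\mapsto2i$ together with the sign change in the first coordinate.

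For $A_2^{12}$ the code is the ternary Golay code. For $\ell=6$ we take an element of cycle type $1^12^13^16^1$ in the subgroup $M_{11}$ acting by unsigned permutations. For $\ell=8$ we take an element of order $8$ in the subgroup $M_{11}$ fixing a coordinate vector. It has cycles of lengths $1,8$ with sign $+$ and of lengths $1,2$ with sign $-$.

Property (3) is read off from the Frame shapes. For (4), let $R$ be the $(-1)$-eigenlattice of $g^{\ell/2}$. It is $2$-elementary of rank $8$, and it has no roots by (1). Hermite's constant in dimension $8$ is $2$, so $\det R=2^8$. Thus $R$ is a unimodular lattice rescaled by $\sqrt2$, and having no roots it is $\sqrt2E_8$. Hence the norm of $\lambda-g^{\ell/2}\lambda$ is divisible by $4$, which gives (4).
\end{proof}

\subsection{Construction of unitary vacuum modules}
Let $N$, $g$, $Q$ be as in Lemma \ref{lem-Niemeier}, and let $\kk$ be the fixed subspace of $g$ in $\C\ot N$. By (4), a standard lift $\hat g$ of $g$ to the holomorphic vertex operator algebra $V_N$ has order $\ell$ \cite[Section 7]{EMS}. We use the following known facts.

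\begin{enumerate}
\item[(F1)] A vector of $\kk$-weight $\lambda$ in the irreducible $\hat g^m$-twisted module has conformal weight at least $\rho(g^m)+\la\lambda,\lambda\ra/2$. For $m=1$ the lowest conformal weight is $\rho(g)$ (see \cite{DL2}, \cite[Section 7]{EMS}).
\item[(F2)] Since $\rho(g)\in\frac1\ell\Z$, the irreducible $V_N^{\hat g}$-modules are simple currents $V^{(m,n)}$, $(m,n)\in\Z_\ell^2$, with fusion group $\Z_\ell^2$. The module $V^{(m,n)}$ is a summand of the $\hat g^m$-twisted module and has conformal weights in $mn/\ell+\Z$. The modules $V^{(0,n)}$ are the $\zeta^n$-eigenspaces of $\hat g$ in $V_N$, for a primitive $\ell$-th root of unity $\zeta$. The sum of all $V^{(m,n)}$ is an abelian intertwining algebra, whose quadratic form is minus the conformal weight modulo $\Z$ (see \cite[Sections 4, 5]{EMS}).
\item[(F3)] $V_N$ is unitary, $\hat g$ can be chosen unitary, and all $\hat g^m$-twisted modules are unitary (see \cite{La}, \cite[Remark 10.10]{Gu}). So each $V^{(m,n)}$ is a unitary $V_N^{\hat g}$-module.
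\end{enumerate}

Let $A=X_r^{++}$. Then $L=Q\oplus\Pi$, where $\Pi=\Z\al+\Z\delta$. Identify $\Pi$ with $\Z^2$ by $\al=(1,-1)$ and $\delta=(0,1)$, so that $(m,n)$ has norm $-2mn$. For $\gamma\in\Pi$, let $\pi_\gamma$ be the level $\ell$ Fock module for $\C\ot\Pi$ generated by a vector $e^\gamma$ of weight $\gamma$. This vector has conformal weight $\la\gamma,\gamma\ra/2\ell$. The sum of the $\pi_\gamma$ is the abelian intertwining algebra of the lattice $\ell^{-1/2}\Pi$ (see \cite{DL1}). The two quadratic forms cancel, so as in \cite{Ca,Mo},
\[
W=\bigoplus_{\gamma\in\Pi}W_\gamma,\qquad W_\gamma=V^{\gamma}\ot\pi_\gamma,
\]
is a simple conformal vertex algebra.

Its structure is unique up to rescaling the summands. Indeed, all the relevant spaces of intertwining operators have dimension one. So two structures with nonzero products differ by a symmetric $2$-cocycle, which is a coboundary (cf.\ \cite{DM}). For the same reason, $\bigoplus_jW_{j\delta}$ is the evident subalgebra of $V_N\ot\bigoplus_j\pi_{j\delta}$.

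\begin{prop}\label{prop-exist}
$W$ is a unitary $\tA$-module of level $\ell$, and its submodule generated by $\vac$ is a unitary vacuum module.
\end{prop}

\begin{proof}
\emph{The toroidal currents.} Identify $\g$ with the weight one subspace of $V_Q\subset V_N$, choosing Chevalley generators compatible with the unitary structure. Set
\[
x^j=\sum_{k=0}^{\ell-1}\zeta^{-jk}\,\hat g^kx\ot e^{j\delta}\in W_{j\delta}.
\]
The algebras $V_{g^kQ}$ commute with each other. So (\ref{eq-tor}) holds with $K_j(z)=\ell\,Y(e^{j\delta},z)$ for $\ell\mid j$, with $K_j(z)=0$ otherwise, and with $C_j(z)=\ell^{-1}\delta(z)K_j(z)$. This defines $e_i,f_i$ for $i\in I_0$, and an action of $\widehat\h$ of level $\ell$, where $\h=\dot\h\oplus(\C\ot\Pi)$.

By (F1), a vector of weight $\mu$ in $W_{(m,n)}$ has conformal weight at least $\rho(g^m)+\la\mu,\mu\ra/2\ell$. This gives (U1). With Lemma \ref{lem-Niemeier}(3), it shows that the conformal weight is at least
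\begin{equation}\label{eq-wt}
1+\frac{\la\mu,\mu\ra-2|m|}{2\ell}\qquad\text{if }|m|\in\{1,2\}.
\end{equation}

\emph{The form.} Let $\phi_0$ be the anti-linear involution of $W_0$ given by the unitary structure on $V_N^{\hat g}$ and by $-1$ on $\R\ot\Pi$. By (F3), each $W_\gamma$ has a Hermitian form $H_\gamma$ which is invariant relative to $\phi_0$ and positive definite on $\Omega\cap W_\gamma$. It gives a $\phi_0$-semilinear isomorphism from $W_\gamma$ to its contragredient $W_{-\gamma}$. By the uniqueness of the structure of $W$, these maps can be rescaled to form an anti-linear automorphism $\phi$ of $W$.

Let $B$ be the non-degenerate invariant bilinear form on $W$ with $B(\vac,\vac)=1$ which pairs $W_\gamma$ with $W_{-\gamma}$ (see \cite{Li}, \cite[Section 3.1]{Ca}). Set $(u,v)=B(\phi u,v)$. By Schur's lemma, this form equals $c_\gamma H_\gamma$ on $W_\gamma$, where $c_\gamma\ne0$ and $c_0>0$.

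\emph{The node $*$.} Take $0\ne\sigma\in V^{(1,-1)}$ of conformal weight $1-1/\ell$; it has $\kk$-weight zero. Set $e=\sigma\ot e^\al$. This is a lowest weight vector of $W_\al$, of conformal weight one. Since $(e,e)\ne0$, there is a multiple $f$ of $\phi(e)$ with $e_1f=\ell\vac$. We have $e_kf=0$ for $k\ge2$.

No root of $N$ is orthogonal to $\kk$, because $\kk$ contains the Weyl vector. So $e_0f$, which has conformal weight one and $\kk$-weight zero, lies in $\kk\oplus(\C\ot\Pi)$. For $h$ in this space we have $h_1e_0f=(h_0e)_1f$. It follows that $e_0f=\al(-1)\vac$. This proves (T3) for $i=j=*$, and (T2) is clear.

The other relations involving $e$ assert the vanishing of the following vectors, in which $i\in I_0$:
\[
\begin{array}{c|c|c|c}
\text{vector}&|m|&\la\mu,\mu\ra&\text{conformal weight}\\ \hline
e_kf_i,\ \text{and }e_ke_i\text{ for }i\ne0\quad(k\ge0)&1&\ge4&\le1\\
e_k(e_0)\quad(k\ge1)&1&2&\le0\\
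e_0(k)e_0(0)e\quad(k\ge0)&1&6&\le1\\
e(k)e\quad(k\ge0)&2&8&\le1\\
e(k)e(0)e_0\quad(k\ge0)&2&6&\le1
\end{array}
\]
Here $e_k$ in the first two rows is the mode $e(k)$, and $e_0$ is the Chevalley generator. All these vectors vanish by (\ref{eq-wt}). The same argument applies to $f$. Thus $W$ is a $\tA$-module.

\emph{Positivity.} We have $\phi(e_i)=-f_i$ and $\phi(f_i)=-e_i$ for $1\le i\le r$. For $i=0$ and $i=*$, Schur's lemma shows that $\phi(e_i)=cf_i$ and $\phi(f_i)=c'e_i$ for some scalars $c,c'$. Applying $\phi$ to $e_i(1)f_i=\ell\vac$ gives $cc'=1$. Since $\{\al,\delta\}$ is a basis of $\Pi$, we can compose $\phi$ with a character of $\Pi$ so that $c=c'=-1$ in both cases. The invariance of $B$ then gives (U2).

Let $0\ne v\in\Omega\cap W_\gamma$ have weight $\mu$. For large $n$,
\[
c_{\gamma+\al}\,H_{\gamma+\al}\big(e(-n)v,e(-n)v\big)=(n\ell-\la\mu,\al\ra)\,c_\gamma H_\gamma(v,v).
\]
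The form $H_{\gamma+\al}$ is positive definite on $\cH_*\cap W_{\gamma+\al}$, so $c_{\gamma+\al}/c_\gamma>0$. Using the node $0$ we get $c_{\gamma+\delta}/c_\gamma>0$. Hence all $c_\gamma$ are positive, the form is Hermitian, and (U3) holds. The Virasoro operators $L(\pm1)$ of $W$ preserve the submodule generated by $\vac$ and have the required properties.
\end{proof}

Example \ref{ex-basic}, Theorem \ref{thm-ineq} and Proposition \ref{prop-exist} together give the main result.

\begin{thm}\label{thm-main}
Let $A=X_r^{++}$ with $X_r$ simply-laced and $r\ge2$. Let $\ell>0$, and assume that $(X_r,\ell)$ is not $(A_2,9)$, $(A_2,10)$ or $(A_3,6)$. The following are equivalent:
\begin{enumerate}
\item $\tA$ has a unitary module of level $\ell$;
\item $\tA$ has a unitary vacuum module of level $\ell$;
\item $\ell=1$, or $\ell$ is an integer with $r(\ell+1)\le24$.
\end{enumerate}
In particular, the levels of the unitary modules in type $E_{10}$ are exactly $1$ and $2$. In type $E_n$ with $n\ge11$, the only level is $1$.
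\end{thm}

\begin{rem}
The Frame shapes in Lemma \ref{lem-Niemeier} are cycle shapes of the Mathieu group $M_{23}$ on $24$ points. The pairs with $\ell\ge2$ which we have realized are exactly those for which $M_{23}$ has an element of order $\ell$ with at least $r$ fixed points.
\end{rem}

\section{Algebra $\DY$ and quotients of $\V_A(\ell)$}

In this section we show that the vacuum modules with $r(\ell+1)=24$ cannot be quantized. We prove that a certain singular vector is absent from them, and then that it is present in the classical limit of every nonzero quotient of $\V_A(\ell)$.

\subsection{The case of equality}

\begin{prop}\label{prop-critical}
Let $A=X_r^{++}$, and let $V$ be a unitary vacuum module of level $\ell\ge2$ with $r(\ell+1)=24$. Then $V$ has no nonzero vector of weight $\al+\delta$ killed by $f_i(0)$ for all $i\in I_0$.
\end{prop}

\begin{proof}
We first prove that $\cL(0)=d$. Set $L(0)=d$ and $\widetilde L(n)=L(n)-\cL(n)$ for $n=0,\pm1$. Let $\ell\nmid j$. From the definition of $\Gamma(z)$ we get
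\[
[L(n),Z_p^j(z)]=\partial_z\big(z^{n+1}Z_p^j(z)\big)+\tfrac j\ell\,\delta(n)Z_p^j(z).
\]
The second term is $[L_\h(n),Z_p^j(z)]$. By (\ref{eq-Z}) and Lemma \ref{lem-period}, the first term is the commutator of the quadratic sum in (\ref{eq-L}) with $Z_p^j(z)$. So $\widetilde L(n)$ commutes with these $Z$-operators and with $\widehat\h$, and hence with every $\cL(k)$. Using translation covariance we obtain
\[
[\widetilde L(1),\widetilde L(-1)]=[\widetilde L(1),L(-1)]=2\widetilde L(0).
\]
Moreover, $\widetilde L(\pm1)$ are mutually adjoint and preserve $\Omega$.

Each of the generators $e_i,f_i\in V$ is killed by $\widetilde L(0)$ and $\widetilde L(1)$. For $i=*$ this is Lemma \ref{lem-omega}, as $\rho+1/\ell=1$. For $i\in I_0$, the generator has the form $x^k$, with $x\in\g$ a root vector for some root $\beta$. It is killed by the positive modes of the $Z$-operators, and $Z_p^j(0)x^k=\la u_p,\beta\ra x^{j+k}$. So (\ref{eq-L}) gives $\cL(1)x^k=0$ and $\cL(0)x^k=(\frac1\ell+\frac{\ell-1}\ell)x^k=x^k$.

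It follows that $\widetilde L(-1)e_i$ and $\widetilde L(-1)f_i$ have norm zero, so they vanish by (U3). Since $\widetilde L(-1)$ is a derivation of $V$, it is zero. Hence $\widetilde L(0)=0$, as claimed.

Now $\al+\delta$ has norm zero. If a vector of this weight in $\Omega$ is killed by all $Z_p^j(\nu)$ with $\ell\nmid j$ and $\nu>0$, then its degree is $\rho=1-1/\ell$ by (\ref{eq-L}). All degrees in $V$ are integers, so such a vector is zero.

Suppose that $v\ne0$ has weight $\al+\delta$ and is killed by $f_i(0)$ for $i\in I_0$. Then $u_p^{-j}(0)v=0$ for all $j>0$. Grade $V=S(\widehat\h^-)\ot\Omega$ by giving degrees $1$, $0$, $-1$ to the oscillators of $\C\delta$, $\dot\h$, $\C(\al+\delta)$, respectively. Then $\delta(n)$ has degree one for every $n\ne0$. We have $u_p^{-j}(z)=Z_p^{-j}(z)\Gamma(z)^{-j}$. So for $\ell\nmid j$, the operator $u_p^{-j}(0)$ acts on $V^{[-1]}$ as $Z_p^{-j}(j/\ell)$ plus terms of positive degree.

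The lowest component of $v$ is therefore killed by all these $Z_p^{-j}(j/\ell)$. By Lemma \ref{lem-period}, it is killed by all $Z_p^j(\nu)$ with $\ell\nmid j$ and $\nu>0$. These operators act only on the factor $\Omega$, so this contradicts the preceding paragraph but one.
\end{proof}

\subsection{A singular vector from the Yangian}
We recall what we need from \cite[Section 3]{KL2}. The algebra $\DY$ has a central element $\kappa$ and generating series $H_i^\pm(z)$, $X_i^\pm(z)$. On a restricted module of level $\ell$, set
\[
\xi_i^+(z)=X_i^+(z),\qquad\xi_i^-(z)=X_i^-(z-\ell\hbar),\qquad\varphi_i(z)=H_i^+(z-\ell\hbar/2),
\]
and write $\xi_i^\pm(z)=\sum_{n\in\Z}\xi_{i,n}^\pm z^{-n-1}$ and $\varphi_i(z)=1+2\hbar\sum_{n\ge0}\varphi_{i,n}z^{-n-1}$. The relations (DY1)--(DY8) of \cite{KL2} give
\begin{align}
(z-w\mp a_{ij}\hbar)\,\xi_i^\pm(z)\xi_j^\pm(w)&=(z-w\pm a_{ij}\hbar)\,\xi_j^\pm(w)\xi_i^\pm(z),\label{eq-Y1}\\
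(z-w\mp a_{ij}\hbar)\,\varphi_i(z)\xi_j^\pm(w)&=(z-w\pm a_{ij}\hbar)\,\xi_j^\pm(w)\varphi_i(z),\label{eq-Y2}\\
[\xi_{i,m}^+,\xi_{i,n}^-]&=\varphi_{i,m+n}\qquad(m,n\ge0).\label{eq-Y3}
\end{align}
In addition, the $\varphi_i(z)$ commute, $[\xi_i^+(z),\xi_j^-(w)]=0$ for $i\ne j$, $[\xi_i^\pm(z),\xi_j^\pm(w)]=0$ for $a_{ij}=0$, and the Serre relations hold. Thus the modes with $n\ge0$ satisfy the relations of the Yangian with parameter $2\hbar$. By (\ref{eq-Y2}), the $\varphi_{i,0}$ give the weight grading.

The universal vacuum module $\V_A(\ell)$ is topologically generated by a vector $\vac$ with $\varphi_i(z)\vac=\vac$ and $\xi_{i,n}^\pm\vac=0$ for $n\ge0$. By a \emph{quotient} of $\V_A(\ell)$ we mean a quotient $V$ by a strong ideal, so that $V$ is topologically free.

Assume $\det A\ne0$, so that $\h$ is spanned by the simple roots. Modulo $\hbar$, the current relations of \cite[Theorem 3.4]{KL2} become (T1)--(T5). (For $i=j$ they give $(z-w)[x_i^\pm(z),x_i^\pm(w)]=0$, and (T4) follows by skew-symmetry.) So the \emph{classical limit} $V/\hbar V$ of any restricted module $V$ is a $\tA$-module, on which $\xi_i^+(z)$ and $\xi_i^-(z)$ act as $e_i(z)$ and $f_i(z)$. Theorems \ref{thm-bounded} and \ref{thm-ineq} apply whenever this module is unitary.

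\begin{prop}\label{prop-singular}
Let $A=X_r^{++}$ and $\ell\ne0$, and let $V$ be a nonzero quotient of $\V_A(\ell)$. Then $V/\hbar V$ has a nonzero vector of weight $\al+\delta$ killed by $f_i(0)$ for all $i\in I_0$.
\end{prop}

\begin{proof}
Set $v=\xi_{*,-1}^+\vac$. It is nonzero, since $f(1)e(-1)\vac=\ell\vac$ in $V/\hbar V$. For $n\ge0$ we have $\xi_{i,n}^-v=0$ if $i\in I_0$. If $1\le i\le r$, we also have $\xi_{i,n}^+v=0$ and $\varphi_i(z)v=v$. Applying (\ref{eq-Y1}) to $\vac$ shows that $(z+\hbar)\xi_0^+(z)v$ has no negative powers of $z$. So $\xi_{0,1}^+v=-\hbar\xi_{0,0}^+v$.

Set $v'=\xi_{0,0}^+v$. Then $\xi_{0,0}^-v'=v$ by (\ref{eq-Y3}), so $v'\ne0$. For $1\le i\le r$ and $n\ge0$ we have $\xi_{i,n}^-v'=0$, and (\ref{eq-Y2}) gives
\begin{equation}\label{eq-lowest}
\varphi_i(z)v'=\Big(\frac z{z+2\hbar}\Big)^{\la\theta,\al_i\ra}v'.
\end{equation}
Let $F\subset V[\hbar^{-1}]$ be the module generated by $v'$ over the Yangian $Y(\g)$, with scalars $\C((\hbar))$. It is a lowest weight module, spanned by monomials in the $\xi_{i,n}^+$ with $1\le i\le r$, $n\ge0$, applied to $v'$. By the Serre relations, $v'$ generates a finite-dimensional $\g$-module. Since $\g$ acts locally finitely on $Y(\g)$, the module $F$ is a sum of finite-dimensional $\g$-modules.

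We use the following fact from \cite{Dr,CP}: the irreducible $Y(\g)$-module with Drinfeld polynomials $(z-c)^{\la\theta,\al_i\ra}$ is, over $\g$, the sum of the adjoint module and a trivial module. In types $D$ and $E$ it is a fundamental module. In type $A$ it is the tensor product of the first and last fundamental modules with equal parameters, which is irreducible.

The automorphism $\xi_i^\pm(z)\mapsto\xi_i^\mp(-z)$, $\varphi_i(z)\mapsto\varphi_i(-z)$ of $Y(\g)$ turns (\ref{eq-lowest}) into such a highest weight. Hence the irreducible quotient of $F$ has a trivial $\g$-summand. So $F$ contains a $\g$-invariant vector $u\ne0$, and $u$ has weight $\al+\delta$.

Write $u=yv'$, where $y$ is a combination of nonempty monomials in the $\xi_{i,n}^+$ with $1\le i\le r$, $n\ge0$. Then $\xi_{0,0}^-u=yv=0$. Thus $\xi_{i,0}^-u=0$ for all $i\in I_0$. After multiplication by a power of $\hbar$, the vector $u$ lies in $V\setminus\hbar V$. Its class in $V/\hbar V$ is the required vector.
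\end{proof}

Theorem \ref{thm-ineq} and Propositions \ref{prop-critical} and \ref{prop-singular} yield:

\begin{thm}\label{thm-quantum}
Let $A=X_r^{++}$ and $\ell\ge2$. If $\V_A(\ell)$ has a quotient whose classical limit is a unitary vacuum module, then $r(\ell+1)<24$. In particular, the unitary vacuum modules with $r(\ell+1)=24$ given by Proposition \ref{prop-exist} are not classical limits of quotients of $\V_A(\ell)$.
\end{thm}

At level one, the quotient $V_L[[\hbar]]^\eta$ of $\V_A(1)$ constructed in \cite{KL2} has classical limit $V_L$. Together with Theorems \ref{thm-main} and \ref{thm-quantum}, this gives:

\begin{coro}
Let $A$ be of type $E_n$ with $n\ge10$, or of type $A_r^{++}$ or $D_r^{++}$ with $r\ge8$, and let $\ell>0$. Then $\V_A(\ell)$ has a quotient whose classical limit is a unitary vacuum module if and only if $\ell=1$.
\end{coro}

\end{document}
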